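\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\n}{{\mathcal{N}_2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\red}{\mathrel{\lessdot_{\mathrm r}}}
\newcommand{\blue}{\mathrel{\lessdot_{\mathrm b}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tc}{Technical Condition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[The classification of non-messing-up posets]{A Short Proof of the Classification of Non-Messing-Up Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tenner's classification of non-messing-up posets and of their chain covers. One direction is a pigeonhole argument. For the other, a single labeling by zeros and ones determines the local structure of the poset, and the closed walks in the Hasse diagram determine the cylinder on which it lies.
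\end{abstract}

\maketitle

\section{Introduction}

If the rows of a rectangular array are in order, then they are still in order after the columns have been sorted. This fact, the Non-Messing-Up Theorem, goes back to Hermann Boerner \cite{boerner}, and David Gale and Richard M.~Karp \cite{gale} placed it in a general theory of sorting procedures that preserve an order. In answer to a question of Richard P.~Stanley, Bridget Eileen Tenner \cite{tenner} found all finite posets that can be given ``rows'' and ``columns'' with the same behavior. The purpose of this paper is to give a simpler proof of her theorem. The notions below are those of \cite{tenner}.

\begin{defn}
The \emph{edges} of a poset $P$ are its covering relations, and a \emph{chain cover} is a partition of $P$ into saturated chains. A \emph{coloring} of $P$ is a pair of chain covers, one \emph{red} and one \emph{blue}, whose chains together contain all the edges.
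\end{defn}

Equivalently, a coloring makes each edge red, blue, or both, so that at most one edge of each color goes up from any element and at most one goes down. A red edge is written $x \red y$, and a blue edge $x \blue y$. A labeling $\lambda : P \to \mathbb{R}$ is \emph{red-sorted} if it is non-decreasing up every red chain, and the \emph{red sort} permutes the labels within each red chain to achieve this. The same terms are used for blue.

\begin{defn}
A coloring of a finite poset is \emph{non-messing-up} if every red-sorted labeling stays red-sorted under the blue sort, and likewise with the colors reversed. The class of finite posets that have such a coloring is $\n$.
\end{defn}

The members of $\n$ are built from the following posets, which appear in \cite{postnikov}. Throughout, $\N = \{0,1,2,\ldots\}$, $e_1 = (1,0)$, and $e_2 = (0,1)$.

\begin{defn}
For integers $0<k<n$, the \emph{cylinder poset} $Cyl_{k,n}$ is the group $\Z^2/(-k,n-k)\Z$, with $p \le q$ when $q = p+d$ for some $d \in \N^2$. In its \emph{standard coloring}, an edge $p \lessdot q$ is red if $q = p+e_1$ and blue if $q = p+e_2$. Convex subposets inherit this coloring.
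\end{defn}

Tenner's theorem says that the connected members of $\n$ arise from convex subposets of cylinder posets by replacing elements with chains, whose sizes must satisfy certain inequalities. Her proof first shows that $\n$ is closed under taking convex subposets, then analyzes convex chains and two types of diamonds, and handles the cylinder by unrolling it into a large array. Each direction of the theorem is then an induction in which an extremal element is deleted and restored, with cases according to how it is attached.

The proof given here needs none of these steps. Sufficiency is checked directly on each edge, by a weighted form of the folklore counting proof for arrays (compare \cite{dijkstra}). For necessity, all doubly colored edges are contracted at the outset. One labeling then shows both that the two colors commute and that the inequalities hold. Testing with two-valued labelings is a standard device; see \cite[\S5.3.4]{knuth} and, in the present setting, \cite{tenner2}.

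The remaining step, that commuting colors force a poset onto a cylinder, is essentially a theorem of Peter McNamara (\cite{mcnthesis}, stated in \cite[\S3]{mcnamara}). He characterized cylindric skew shapes by forbidden convex subposets, extending work of Claudia Malvenuto \cite{malvenuto} on skew shapes. The form needed here has a short direct proof, which is included, so that no outside result is used.

Section~2 contains three lemmas, all for the proof of necessity. The theorem is stated and proved in Section~3, and Section~4 comments on related questions.

\section{Preliminary results}

Two observations about $Cyl_{k,n}$ will be needed. If $k=1$, then $e_1 \equiv (n-1)e_2$, so the whole cylinder is one blue chain. Similarly, it is one red chain if $n-k=1$. If instead $k, n-k \ge 2$, then each vector in $\{0,1\}^2$ is the only member of $\N^2$ in its congruence class. In that case
\begin{equation}\label{square}
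p \ \lessdot\ p+e_1,\ p+e_2 \ \lessdot\ p+e_1+e_2
\end{equation}
is a four element interval for every $p$, and the red and blue chains are the lines $p+\Z e_1$ and $p + \Z e_2$.

A four element interval of the form \eqref{square} will be called a \emph{square}. The squares are the four element diamonds that come from diamonds of $\Z^2$. In the language of \cite{tenner}, they are the ones that \emph{do not go around the cylinder}.

\begin{defn}
Let $\tP$ be a poset. \emph{Split} each $x \in \tP$ into a chain $P_x$ of $s(x) \ge 1$ elements, called the \emph{block} of $x$, and place all of $P_x$ below all of $P_y$ whenever $x<y$. The resulting poset $P$ \emph{reduces} to $\tP$, written $P \leadsto \tP$. A coloring of $\tP$ \emph{induces} a coloring of $P$: edges inside a block receive both colors, and for $x \lessdot y$ the edge $\max P_x \lessdot \min P_y$ receives the colors of $x \lessdot y$.
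\end{defn}

\begin{lem}\label{contract}
Every coloring of a finite poset $P$ is induced, through some reduction $P \leadsto \tP$, by a coloring of $\tP$ with no doubly colored edge.
\end{lem}

\begin{proof}
If $u \lessdot v$ has both colors, then it is the only edge going up from $u$ and the only edge going down from $v$. Take as blocks the maximal paths of doubly colored edges, allowing paths with one element. These are saturated chains, and every other edge joins the top of one block to the bottom of another. Hence, if an element of one block is below an element of another, then the whole first block is below the whole second block. The blocks therefore form a poset $\tP$ with $P \leadsto \tP$. Its edges correspond to the singly colored edges of $P$, and take their colors.
\end{proof}

\begin{defn}
A coloring is \emph{commutative} if no edge has both colors and, for all $w$ and $z$, there is an $x$ with $w \red x \blue z$ if and only if there is a $y$ with $w \blue y \red z$.
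\end{defn}

\begin{lem}\label{local}
Let $P \leadsto \tP$, and suppose that a coloring of $\tP$ with no doubly colored edge induces a non-messing-up coloring of $P$. If $w \red x \blue z$ in $\tP$, then there is a $y$ with $w \blue y \red z$ and $s(w) \le s(y)$. The same holds with the colors reversed. In particular, the coloring of $\tP$ is commutative.
\end{lem}

\begin{proof}
The two statements are proved together, by induction on the size of the interval $[w,z]$. By symmetry it is enough to treat the first. Put
\[S = \{t \in \tP : t \le z\} \setminus \{w,x\}.\]
Label the elements of $P_t$ by $0$ if $t \in S$, and by $1$ otherwise. The label can drop only along an edge going from $w$ or $x$ up into $S$. No such edge is red, because the red edge up from $w$ ends at $x$, and the only element of $S$ above $x$ is $z$. So the labeling is red-sorted.

Since the edge $w \lessdot x$ is not blue, $w$ and $x$ lie on different blue chains. Thus, on the blue chain through $P_x$, every element below $P_x$ has label $0$, and $P_z$ supplies at least one more $0$. After the blue sort, $\min P_x$ therefore has label $0$. By hypothesis, so does $\max P_w$. The blue chain through $P_w$ consequently holds enough zeros to fill $P_w$ and everything below it on that chain. Before the sort none of these zeros was in $P_w$, so at least $s(w)$ of them were above $P_w$. That is, if $Y$ is the set of elements of $S$ that lie above $w$ on its blue chain, then
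\begin{equation}\label{count}
\sum_{y \in Y} s(y) \ge s(w).
\end{equation}

In particular, $Y$ is nonempty. Given any $y \in Y$, follow the blue chain from $w$ to $y$, and continue along any saturated chain to $z$. This path begins with a blue edge. It also has a red edge, since $z$ is on the blue chain of $x$ and not that of $w$.

Suppose that the path has $m \ge 3$ edges. In any upward path of $m$ edges from $w$ to $z$, two consecutive edges span a proper subinterval of $[w,z]$, so by induction the path can be rerouted to exchange their colors. Repeated exchanges give such a path whose first edge is red and whose second is blue. But that path reaches $z$ after only two edges, a contradiction.

Hence $m=2$ and $w \blue y \red z$. Only one blue edge goes up from $w$, so $Y = \{y\}$, and \eqref{count} reads $s(y) \ge s(w)$.
\end{proof}

The last lemma is the form of McNamara's theorem mentioned in the introduction.

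\begin{lem}\label{global}
A finite connected poset $Q$ with a commutative coloring is isomorphic, as a colored poset, to a convex subposet of a cylinder poset.
\end{lem}

\begin{proof}
Consider walks in the Hasse diagram of $Q$. Record a step up or down a red edge as $e_1$ or $-e_1$, and a step up or down a blue edge as $e_2$ or $-e_2$. The \emph{displacement} of a walk is the sum of its steps. Two moves preserve the endpoints and the displacement. Consecutive opposite steps use the same edge, so they may be canceled. Consecutive steps that both go up, or both go down, may be exchanged, by commutativity.

Among the walks with given endpoints and displacement, a shortest one has no two opposite steps. Otherwise, choose two that are as close together as possible, say $e_1$ and $-e_1$ in some order. The steps between them are then all $e_2$ or all $-e_2$. So one of the two chosen steps can be moved across these and canceled with the other, which shortens the walk. It follows that
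\begin{itemize}
\item[($*$)] if some walk from $x$ to $y$ has displacement $d \in \N^2$, then so does an upward walk from $x$ to $y$, and its steps may be taken in any order.
\end{itemize}

Fix $o \in Q$. The displacements of the closed walks at $o$ form a subgroup $L$ of $\Z^2$. Let $\varphi(x) \in \Z^2/L$ be the displacement, modulo $L$, of any walk from $o$ to $x$. A walk from $x$ to $y$ can be routed through $o$, with any closed walk inserted there, so the displacements of such walks make up the whole coset $\varphi(y)-\varphi(x)$. By ($*$), for every $d \in \N^2$,
\begin{equation}\label{lift}
\varphi(y) = \varphi(x)+d \iff \text{an upward walk from $x$ to $y$ has displacement $d$.}
\end{equation}

Taking $x=y$ shows that $L \cap \N^2 = \{0\}$. In particular, $L$ has infinite index, so its rank is at most $1$. If $L \ne 0$, then a generator has one negative and one positive coordinate, and $\Z^2/L$ is a cylinder poset. If $L = 0$, compose $\varphi$ with the projection onto $Cyl_{k,2k}$, where $k > |Q|$. This preserves \eqref{lift}: the coordinates of $\varphi(y)-\varphi(x)$ are less than $k$, so adding a nonzero multiple of $(-k,k)$ makes one of them negative.

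Thus $\varphi$ maps $Q$ to a cylinder poset and satisfies \eqref{lift}. The case $d=0$ shows that $\varphi$ is injective, the general case shows that it is an order embedding, and the cases $d=e_1,e_2$ show that the colors agree. Finally, suppose that $\varphi(x) \le p \le \varphi(y)$, and write $p = \varphi(x)+d$ and $\varphi(y) = p+d'$ with $d,d' \in \N^2$. There is an upward walk from $x$ to $y$ with displacement $d+d'$, and it may take the steps of $d$ first. It then passes through an element mapped to $p$, so $\varphi(Q)$ is convex.
\end{proof}

\section{Characterization of $\n$}

The theorem involves the following restriction on a reduction $P \leadsto \tP$, where $\tP$ is a convex subposet of a cylinder poset.

\begin{tc}
Every square $\{w \lessdot x,y \lessdot z\}$ of $\tP$ satisfies
\[\max\{s(w),s(z)\} \le \min\{s(x),s(y)\}.\]
\end{tc}

\begin{thm}[Tenner \cite{tenner}]\label{main}
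A finite poset is in $\n$ if and only if each of its connected components reduces to a convex subposet of a cylinder poset, subject to the Technical Condition. Moreover, the non-messing-up colorings of a finite connected poset $P$ are exactly those induced by the standard coloring of $\tP$, for such a reduction $P \leadsto \tP$.
\end{thm}

\begin{proof}
The sorts act on each component separately, so it is enough to prove the second statement.

\medskip
\emph{Sufficiency.} Let $P \leadsto \tP \subseteq Cyl_{k,n}$ be such a reduction, and give $P$ the induced coloring. If $k=1$ or $n-k=1$, then $P$ is a single blue chain or a single red chain. The two sorts, in either order, then leave all of $P$ sorted. So assume that $k, n-k \ge 2$.

Let $\lambda$ be red-sorted, and let $\mu$ be the result of the blue sort. By symmetry of the colors, it suffices to show that $\mu(u) \le \mu(v)$ for every red edge $u \lessdot v$. This is clear if the edge is also blue. Otherwise $u = \max P_{x_0}$ and $v = \min P_{y_0}$, where $y_0 = x_0+e_1$. Put
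\[x_j = x_0 + je_2 \quad\text{and}\quad y_j = y_0+je_2 \qquad (j \in \Z).\]
The blue chain of $u$ consists of the blocks of those $x_j$ that lie in $\tP$, and the blue chain of $v$ consists of the blocks of those $y_j$ that lie in $\tP$.

By convexity, $J = \{j : x_j, y_j \in \tP\}$ is an interval $\{-a, \ldots, b\}$ with $a,b \ge 0$. If $j<0$ and $x_j \in \tP$, then $x_j < y_j < y_0$ gives $j \in J$. If $j>0$ and $y_j \in \tP$, then $x_0<x_j<y_j$ gives $j \in J$. So the blue chain of $u$ begins with $P_{x_{-a}}$, and that of $v$ ends with $P_{y_b}$. The Technical Condition, applied to the squares $\{x_j \lessdot y_j, x_{j+1} \lessdot y_{j+1}\}$, gives
\begin{equation}\label{monotone}
s(x_{-a}) \le \cdots \le s(x_b) \qquad\text{and}\qquad s(y_{-a}) \ge \cdots \ge s(y_b).
\end{equation}

Call an element $t$ of the blue chain of $u$ \emph{large} if $\lambda(t) \ge \mu(u)$. By the definition of sorting, the large elements outnumber the elements above $u$ on this chain. So even if every element above $P_{x_b}$ is large, more than $s(x_1)+\cdots+s(x_b)$ large elements lie in the blocks $P_{x_j}$ with $j \in J$. By \eqref{monotone}, no $b$ of these blocks can hold so many. Hence $P_{x_j}$ contains a large element for at least $b+1$ indices $j \in J$.

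Dually, call an element $t'$ of the blue chain of $v$ \emph{small} if $\lambda(t') \le \mu(v)$. More than $s(y_{-a})+\cdots+s(y_{-1})$ small elements lie in the blocks $P_{y_j}$ with $j \in J$. By \eqref{monotone}, $P_{y_j}$ contains a small element for at least $a+1$ indices $j \in J$.

Since $|J| = a+b+1$, some index $j$ has both a large $t \in P_{x_j}$ and a small $t' \in P_{y_j}$. Now $t$ lies below $t'$ on a red chain, and therefore
\[\mu(u) \le \lambda(t) \le \lambda(t') \le \mu(v).\]

\medskip
\emph{Necessity.} Given a non-messing-up coloring of $P$, take the reduction $P \leadsto \tP$ of Lemma~\ref{contract}. The poset $\tP$ is connected, and its coloring is commutative by Lemma~\ref{local}. By Lemma~\ref{global}, it is a convex subposet of a cylinder poset with the standard coloring.

Write a square of $\tP$ as $w \red x \blue z$ and $w \blue y \red z$. Since $x$ and $y$ are the only elements reached from $w$ by an upward red edge and an upward blue edge, respectively, Lemma~\ref{local} gives $s(w) \le s(y)$ and $s(w) \le s(x)$. Negating the labels shows that the coloring is also non-messing-up on the dual of $P$. There the same lemma gives $s(z) \le s(x)$ and $s(z) \le s(y)$. This is the Technical Condition.
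\end{proof}

The theorem for arrays was not used. It is the special case in which $\tP$ is a product of two chains and every block has one element.

\section{Further directions}

\subsection{Colorings with little overlap}\

By Theorem~\ref{main}, a finite connected poset has a non-messing-up coloring with no doubly colored edge if and only if it is itself a convex subposet of a cylinder poset. (For a chain, color every edge red only.)

The same description is given in \cite[\S4.2]{tenner} for the class $\n''$, in which a red chain and a blue chain may share at most one element. That requirement is in fact stronger. The interval from $(0,0)$ to $(2,0) \equiv (0,3)$ in $Cyl_{2,5}$ is a pentagon. By Lemma~\ref{local}, a non-messing-up coloring of it with no doubly colored edge cannot change color along either side. One side is then red and the other blue, and they meet twice. So the description of $\n''$ needs an additional restriction. This has no effect on Theorem~\ref{main}.

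\subsection{Open questions}\

Tenner asks in \cite{tenner} what happens with more than two chain covers. The proof above suggests looking first for an analogue of Lemma~\ref{local}, and then at quotients of $\Z^m$. In \cite{tenner2} she asks for which labelings the two sorts commute when elements have been split. The inequalities \eqref{monotone}, which are all that the proof of sufficiency uses of the Technical Condition, may be of use for that question as well.

\end{document}
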